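# The local semicircle law for polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a real symmetric or complex Hermitian matrix drawn uniformly from an arbitrary isotropic polytope obeys the local semicircle law at most energies. The law holds on all scales that exceed the eigenvalue spacing by a fixed power of the logarithm of the number of facets. We assume no independence, decay of correlations, invariance or smoothness, and we show that some bound on the number of facets is necessary. The main new tool is an approximate decomposition of the uniform measure on a polytope into Gaussian measures of almost full rank.

*Keywords:* Local Law, Convex Polytopes, Gaussian Divisibility, Characteristic Flow.

*2020 Mathematics Subject Classification:* 60B20, 52A23.

## 1. Introduction

Let $W$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) random matrix with resolvent $G(z)=(W-z)^{-1}$. Its density of states at resolution $\eta>0$ is
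$$\rho_\eta^W(E):=\frac1\pi\Im\langle G(E+\mathrm i\eta)\rangle,\qquad \langle\cdot\rangle:=N^{-1}\mathrm{Tr}.$$
For a Wigner matrix, the local semicircle law says that $\rho^W_\eta$ is close to $\rho^{sc}_\eta(E):=\pi^{-1}\Im m(E+\mathrm i\eta)$ as soon as $\eta$ slightly exceeds the spacing $1/N$, see [14]. Here $m$ is the Stieltjes transform of the semicircle distribution.

For independent entries this law is now understood in great detail. Erdős and Kolupaiev [12] recently computed even the non-Gaussian corrections to its fluctuations. They first treat the global scale by cumulant expansions. They then descend to small scales using a Gaussian component of order one, which they obtain by matching many moments of a single entry. The expansion and the matching both rest on independence.

It is natural to ask how much of this structure the law itself needs. Local laws are known when the correlations between entries decay [3, 11, 13], and for sample covariance matrices with independent columns [15, 25]. In classical limit theorems, convexity can replace independence altogether [20]. For spectra, global laws are known for special convex bodies, such as unconditional ones [1] and the Birkhoff polytope [8]. Convexity alone is not enough, however: a uniform point of the operator norm ball follows the arcsine law.

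**Question:** Is there a geometric condition on a convex body of matrices, making no reference to the entries, that forces the local semicircle law?

We show that having few facets is such a condition. Let $W$ be uniform on any polytope with at most $e^L$ facets, with the mean and covariance of the GOE/GUE. We prove that
$$\mathbf E\int_{\mathbb R}\big|\rho^W_\eta(E)-\rho^{sc}_\eta(E)\big|\,\mathrm dE\le \frac{CL}{(N\eta)^{c}},\qquad 0<\eta\le1, \tag{1.1}$$
with absolute constants $c,C>0$. For polynomially many facets, this reaches the scale $(\log N)^{O(1)}/N$. The hypothesis is preserved by every rotation of the Euclidean space of matrices, so it does not see rows and columns at all. We are not aware of an earlier local law of this kind. An analogue holds for general mean and covariance.

Our result is weaker than the Wigner theory in two respects. It allows a small set of exceptional energies, and its exponent $c$ is small. In particular, we do not identify the fluctuations.

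The proof has three steps, each replacing one step of [12].

First, we treat the scales $\eta\ge N^{-c}$ by an invariance principle for polytopes. It combines Eldan's localization [10], Stein kernel interpolation as in [7], and synchronous coupling of Langevin diffusions as in [26]. That Gaussian smoothing of a polytope costs only the logarithm of the number of facets is familiar from [9, 27], where the polytope is a test set.

Second, we find a Gaussian component inside the uniform measure. This is the main new idea. We iterate the classical decomposition of a polytope into pyramids [23], choosing all apexes as affine functions of a single Gaussian vector.

Third, we descend to small scales by the characteristic flow [11, 29]. The Gaussian component is degenerate in a small fraction of directions, about which nothing is known. We handle these by a rescaling in the spirit of Forster [16] and by an adaptation of the stability analysis of [3].

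### Notations and conventions

Let $\mathcal H$ be the real vector space of real symmetric or complex Hermitian $N\times N$ matrices, and $n:=\dim\mathcal H$. We equip $\mathcal H$ with the scalar product $\frac{\beta N}2\mathrm{Tr}\,BB'$. Its standard Gaussian vector is then the GOE/GUE. Covariances are operators on $\mathcal H$, and their trace is denoted by $\mathrm{tr}$. For a matrix $B$ we write $\|B\|$ and $\|B\|_{\rm HS}$ for the operator and Hilbert–Schmidt norms, and $\|B\|_p:=\langle|B|^p\rangle^{1/p}$.

For a centered Gaussian $\Xi\in\mathcal H$ with covariance $\Sigma$, set $\mathcal S_\Sigma[B]:=\mathbf E\,\Xi B\Xi$. This map is linear in $\Sigma$, self-adjoint and positivity preserving. Moreover,
$$\langle B\rangle\le\mathcal S_1[B]\le2\langle B\rangle\qquad\text{for }B\ge0. \tag{1.2}$$

A convex body is *isotropic* if its uniform measure has mean zero and identity covariance. The letter $Z$ denotes a standard Gaussian vector. The constants $c,C$ are absolute, while constants in $\lesssim$ may depend on $C_0$ below. All dimensions are assumed to be sufficiently large.

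## 2. Main results

**Assumption 2.1.** Let $W=a+\mathcal TX$, where $a\in\mathcal H$, the map $\mathcal T:\mathbb R^d\to\mathcal H$ is linear, and $X$ is uniform on an isotropic polytope $K\subset\mathbb R^d$ with at most $e^L$ facets. For a constant $C_0\ge1$ we assume
$$d\le C_0N^2,\qquad\langle a^2\rangle\le C_0,\qquad \mathcal T\mathcal T^*\le C_0,$$
and that at most $C_0N$ eigenvalues of $\mathcal T\mathcal T^*$ are smaller than $1/C_0$.

It follows that $d\sim N^2$ and $L\ge\log d\ge\log N$. Let $W_G:=a+\mathcal TZ$ be the Gaussian matrix with the same mean and covariance as $W$. In the *isotropic case*, $\mathbb R^d=\mathcal H$ and $W=X$, so that $W_G$ is the GOE/GUE. Every full-dimensional polytope in $\mathcal H$ has an isotropic affine image.

**Theorem 2.2 (Local law).** *There is an absolute constant $c>0$ such that, under Assumption 2.1,*
$$\mathbf E\int_{\mathbb R}\big|\rho^W_\eta(E)-\mathbf E\rho^{W_G}_\eta(E)\big|\,\mathrm dE\lesssim\frac{L}{(N\eta)^c} \tag{2.1}$$
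*for all $0<\eta\le1$. In the isotropic case, (1.1) holds.*

The theorem gives the usual pointwise form of the local law at most energies, simultaneously on all larger scales.

**Corollary 2.3.** *In the isotropic case, let $\varepsilon:=L(N\eta)^{-c}$. The set of $E\in\mathbb R$ such that*
$$\sup_{\eta'>\eta}\big|\langle G(E+\mathrm i\eta')\rangle-m(E+\mathrm i\eta')\big|>\sqrt\varepsilon$$
*has expected Lebesgue measure at most $C\sqrt\varepsilon$.*

Indeed, $\langle G(z+\mathrm i\eta)\rangle-m(z+\mathrm i\eta)$ is the Stieltjes transform of $\rho^W_\eta-\rho^{sc}_\eta$, and the maximal Stieltjes transform is of weak type $(1,1)$.

Along the way we determine, up to one logarithm, how large $L$ may be on the global scale.

**Theorem 2.4 (Number of facets).**

(i) *Under Assumption 2.1, for $z=E+\mathrm i\eta$ with $0<\eta\le1$,*
$$\mathbf E\big|\langle G(z)\rangle-\mathbf E\langle(W_G-z)^{-1}\rangle\big|\lesssim\frac1{\eta^4}\Big(\frac{L\log N}N\Big)^{1/18}. \tag{2.2}$$

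(ii) *There are isotropic polytopes in $\mathcal H$ with at most $e^{CN}$ facets for which, with probability tending to one, all but $o(N)$ eigenvalues lie in $[-1.8,1.8]$.*

## 3. Proof strategy

We state the three ingredients and deduce Theorem 2.2 from them. They are proved in Sections 4–6. Theorem 2.4(ii) is proved in Appendix A.

We use the following results from convex geometry. In (F3)–(F5), $X$ is uniform on an isotropic convex body $K\subset\mathbb R^d$.

- **(F1)** A convex body with barycenter $b$ and covariance $A$ contains $b+A^{1/2}x$ for all $|x|\le1$ [19].
- **(F2)** The density of an isotropic log-concave measure on $\mathbb R^r$ is at most $C^r$. This is the slicing theorem [21].
- **(F3)** $\mathrm{Var}\,f(X)\le C\,\mathbf E|\nabla f(X)|^2$ for Lipschitz $f$ [6, Theorem 1.1].
- **(F4)** The gauge $\phi(x):=\inf\{t>0:x\in tK\}$ satisfies $\mathbf E\phi(Z)\le C\sqrt{\log d}$. See [4], or [5] combined with [24].
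- **(F5)** For $s>0$ and $Z$ independent of $X$, we have $\mathbf E\log\det\mathrm{Cov}(X\mid X+s^{-1/2}Z)\ge-5sd$ [22, Section 3].

### 3.1. Static step

Write $\|\nabla^3\Phi\|_\infty$ for the supremum of $|\nabla^3\Phi(x)[u,v,w]|$ over all $x$ and all unit vectors $u,v,w$.

**Proposition 3.1 (Invariance principle).** *Let $X$ be uniform on an isotropic polytope in $\mathbb R^d$ with at most $e^L$ facets. Let $\Phi$ be smooth with bounded derivatives of orders one to three. For $d^{-1/5}\le\epsilon\le1$,*
$$|\mathbf E\Phi(X)-\mathbf E\Phi(Z)|\le C\epsilon\sqrt d\,\|\nabla\Phi\|_\infty+C\epsilon^{-8}d\sqrt{L\log d}\;\|\nabla^3\Phi\|_\infty .$$

The factor $d$ in the last term is the same as in Lindeberg's bound for independent coordinates.

*Proof of Theorem 2.4(i).* Take $\Phi(x):=\langle(a+\mathcal Tx-z)^{-1}\rangle$. Since $\|\mathcal Tx\|_{\rm HS}\lesssim N^{-1/2}|x|$,
$$\|\nabla\Phi\|_\infty\lesssim N^{-1}\eta^{-2},\qquad\|\nabla^3\Phi\|_\infty\lesssim N^{-5/2}\eta^{-4}.$$
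We may assume $L\log N\le N$. Apply Proposition 3.1 with $\epsilon=(L\log N/N)^{1/18}$, and bound the variance of $\Phi(X)$ by (F3). ∎

### 3.2. Geometric step: the Gaussian component

**Proposition 3.2 (Gaussian decomposition).** *Let $X$ be as in Proposition 3.1, and let $Ld^{-1/2}\le\delta\le1$. The law of $X$ is within total variation distance $Cd^{-1/2}$ of a mixture of Gaussian measures, each of whose covariances has at most $6\delta d$ eigenvalues below $c\,\delta^2L^{-3}$.*

### 3.3. Dynamic step

The last ingredient says that the density of states of such a Gaussian matrix does not drop when the resolution is refined. A one-sided bound suffices because the total mass is fixed.

**Proposition 3.3.** *There are absolute constants $p_2>p_1\ge2$ with the following property. Let $\delta\le1/\log N$. Let $H\in\mathcal H$ be Gaussian, not necessarily centered, with $\mathbf E\langle H^2\rangle<1/\delta$. Assume that its covariance has at most $C_1\delta N^2$ eigenvalues below $\delta^6$. Then, for $\eta_0:=\delta^{p_1}$ and $\delta^{-p_2}/N\le\eta\le\eta_0$,*
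$$\mathbf E\int_{|E|\le1/\delta}\min\big\{1,(\rho^H_{\eta_0}-\rho^H_\eta)_+\big\}\,\mathrm dE\lesssim\delta. \tag{3.1}$$
*The implicit constant depends only on $C_1$.*

*Proof of Theorem 2.2.* Let $\delta:=(N\eta)^{-c}\ge N^{-c}$ for a small absolute $c\le1/p_2$, and let $\eta_0:=\delta^{p_1}$. We may assume $\delta\le1/L$, since otherwise the claim is trivial. We will bound the left side of (2.1) by $O(\delta)$.

Add to $W_G$ an independent centered Gaussian with covariance $(C_0^{-1}-\mathcal T\mathcal T^*)_+$, and call the sum $W_G'$. Then $\mathbf E\langle(W'_G-W_G)^2\rangle\lesssim1/N$, and $W_G'$ has a GOE/GUE component of variance $1/C_0$. By [2], the sum of any deterministic matrix and a GOE/GUE matrix has on average at most $CN|I|$ eigenvalues in any interval $I$. Hence
$$\bar\rho:=\mathbf E\rho^{W_G'}_{\eta_0}\lesssim1.$$
Since $\mathbf E\langle (W'_G)^2\rangle\lesssim1$, the mass of $\bar\rho$ outside $[-1/\delta,1/\delta]$ is $O(\delta)$.

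For small $c$, (2.2) gives $\mathbf E|\rho^W_{\eta_0}(E)-\bar\rho(E)|\lesssim\delta^2$ for every $E$. For any probability density $\rho$ we have $\int|\rho-\bar\rho|=2\int(\bar\rho-\rho)_+$. Therefore
$$\mathbf E\int|\rho^W_{\eta_0}-\bar\rho|\lesssim\delta. \tag{3.2}$$
The same holds for $W_G$ by the Gaussian Poincaré inequality. If $\eta\ge\eta_0$, then (2.1) follows by convolving with a Poisson kernel.

Let now $\eta<\eta_0$. By Proposition 3.2, the law of $W$ is within $O(1/N)$ of a mixture of laws of Gaussian matrices $H$. Since $L\le1/\delta$, each of their covariances has $O(\delta N^2)$ eigenvalues below $\delta^6$.

The components with $\mathbf E\langle H^2\rangle\ge1/\delta$ have total weight $O(\delta)$. Indeed, by the Paley–Zygmund inequality, each of them satisfies $\langle H^2\rangle\ge1/(2\delta)$ with probability bounded below. For $W$, this event has probability $O(\delta)$.

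Thus (3.1) holds for $W$, and it applies directly to $W_G$. As $\bar\rho\lesssim1$,
$$(\bar\rho-\rho^W_\eta)_+\lesssim|\bar\rho-\rho^W_{\eta_0}|+\min\big\{1,(\rho^W_{\eta_0}-\rho^W_\eta)_+\big\}.$$
We conclude that $\mathbf E\int|\rho^W_\eta-\bar\rho|\lesssim\delta$, and likewise for $W_G$. This proves (2.1).

In the isotropic case we take $C_0=1$. The standard semicircle law for the GOE/GUE at the scale $\eta_0\ge N^{-cp_1}$ gives $\int|\bar\rho-\rho^{sc}_{\eta_0}|\le C\delta$. Also, $\int|\rho^{sc}_\eta-\rho^{sc}_{\eta_0}|\le C\eta_0^{1/2}\le C\delta$ for $\eta\le\eta_0$. This gives (1.1) in both ranges of $\eta$. ∎

## 4. Static step: proof of Proposition 3.1

For a measure $\nu$, let $\gamma_\nu$ be the Gaussian measure with the same mean and covariance. The nuclear norm $\|T\|_*$ of a 3-tensor is the infimum of $\sum_i|u_i||v_i||w_i|$ over all representations $T=\sum_iu_i\otimes v_i\otimes w_i$. It is dual to the norm used for $\nabla^3\Phi$.

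### 4.1. Potentials with finitely many ridge directions

**Lemma 4.1.** *Let $\nu\propto\exp(-\frac s2|x-y|^2-V(x))\,\mathrm dx$, where $s>0$ and $V$ is smooth with bounded derivatives of every positive order. Suppose that*
$$\nabla^2V(x)=\sum_e\pi_e(x)\,u_eu_e^{\mathsf T},\qquad\sum_e\big(|\nabla\pi_e|-b\,\pi_e\big)_+\le bsd, \tag{4.1}$$
*for finitely many fixed unit vectors $u_e$ and smooth functions $\pi_e\ge0$. Then*
$$|\nu(\Phi)-\gamma_\nu(\Phi)|\le bds^{-2}\|\nabla^3\Phi\|_\infty.$$

*Proof.* Let $x_t$ solve $\mathrm dx_t=-(s(x_t-y)+\nabla V(x_t))\mathrm dt+\sqrt2\,\mathrm dB_t$ with $x_0=x$, and let $P_t$ be its semigroup. Let $Q_{r,t}$ be the propagator of the linearized equation. Then $\|Q_{r,t}\|\le e^{-s(t-r)}$, and $\nabla_xx_t=Q_t:=Q_{0,t}$. Differentiating $\|Q_r\|_{\rm HS}^2$ in $r$ gives
$$\int_0^\infty\sum_e\pi_e(x_r)|Q_r^{\mathsf T}u_e|^2\,\mathrm dr\le\frac d2. \tag{4.2}$$
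By Duhamel's formula and the symmetry of $\nabla^3V$,
$$\nabla_x^2x_t=-\int_0^t\sum_e\big(Q_{r,t}\nabla\pi_e(x_r)\big)\otimes Q_r^{\mathsf T}u_e\otimes Q_r^{\mathsf T}u_e\,\mathrm dr.$$
Define $\tau(x):=\int_0^\infty\mathbf EQ_t\,\mathrm dt$. By (4.1) and (4.2),
$$\|\nabla\tau(x)\|_*\le\frac1s\Big(\frac{bd}2+bsd\int_0^\infty e^{-2sr}\mathrm dr\Big)=\frac{bd}s. \tag{4.3}$$

We use the covariance representation
$$\mathrm{Cov}_\nu(f,g)=\int_0^\infty\nu(\nabla P_tf\cdot\nabla g)\,\mathrm dt. \tag{4.4}$$
For $f=x_i$ it reads $\mathrm{Cov}_\nu(x_i,g)=\sum_j\nu(\tau_{ij}\partial_jg)$. In particular, $\nu(\tau)$ equals the covariance $A$ of $\nu$.

Let $X\sim\nu$ have mean $\bar x$, and set $X_\theta:=\bar x+\sqrt\theta(X-\bar x)+\sqrt{1-\theta}A^{1/2}Z$. Integration by parts gives
$$\frac{\mathrm d}{\mathrm d\theta}\mathbf E\Phi(X_\theta)=\frac12\sum_{i,j}\mathrm{Cov}_\nu(\Psi_{ij},\tau_{ij}),\qquad\Psi(X):=\mathbf E\big[\nabla^2\Phi(X_\theta)\mid X\big].$$
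As a trilinear form, $\nabla P_t\Psi$ has norm at most $e^{-st}\|\nabla^3\Phi\|_\infty$. The claim follows from (4.3) and (4.4). ∎

### 4.2. Smoothing the gauge

Write $K=\{x:\ell_j\cdot x\le1\ \forall j\}$, with one $\ell_j$ for each facet. By (F1), $|\ell_j|\le1$. The gauge is $\phi(x)=\max_j\ell_j\cdot x$. Set
$$s:=\epsilon^2,\qquad\sigma:=\epsilon^4/\sqrt{\log d},\qquad V(x):=d\cdot\mathbf E\phi(x+\sigma Z).$$

For a pair $e=\{j,k\}$, the gradient of $\phi$ jumps by $\ell_j-\ell_k$ across the wall $R_e:=\{x:\ell_j\cdot x=\ell_k\cdot x=\phi(x)\}$. Hence the first identity in (4.1) holds with
$$u_e=\frac{\ell_j-\ell_k}{|\ell_j-\ell_k|},\qquad\pi_e(x)=d\,|\ell_j-\ell_k|\int_{R_e}\varphi_\sigma(v-x)\,\mathrm dv.$$
Here $\varphi_\sigma$ is the density of $\sigma Z$, and $\mathrm dv$ is the $(d-1)$-dimensional volume.

To bound $\nabla\pi_e$, fix a unit vector $\theta$ and $\lambda\ge1$. Differentiation in the direction $\theta$ multiplies the integrand by $\xi/\sigma$, where $\xi:=\theta\cdot(v-x)/\sigma$. We have
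$$\xi\le\lambda+e^{\lambda\xi-\lambda^2},\qquad e^{\lambda\xi}\varphi_\sigma(v-x)=e^{\lambda^2/2}\varphi_\sigma(v-x-\lambda\sigma\theta).$$
The integral of $\varphi_\sigma$ over any hyperplane is at most $1/(2\sigma)$. Therefore
$$|\nabla\pi_e|\le\lambda\sigma^{-1}\pi_e+d\sigma^{-2}e^{-\lambda^2/2}.$$
There are at most $e^{2L}$ pairs, $L\ge\log d$, and $\sigma,s\ge1/d$. Choosing $\lambda=C\sqrt L$, we obtain (4.1) with $b=C\sqrt L/\sigma$.

### 4.3. Comparison

Let $\mu$ be the law of $X$, and let $\tilde\mu\propto e^{-V}$. By Jensen's inequality, $V\ge d\phi$. By (F4), $V\le d(1+C\epsilon^4)$ on $K$. Since $\int e^{-d\phi}=d!\,d^{-d}|K|$, the relative entropy satisfies
$$\mathrm{KL}(\mu\|\tilde\mu)\le d(1+C\epsilon^4)+\log(d!\,d^{-d})\le C\epsilon^4d.$$

Let $Y:=X+s^{-1/2}Z$. Let $\mu_y$ and $\tilde\mu_y$ be obtained by multiplying $\mu$ and $\tilde\mu$ by $e^{-s|x-y|^2/2}$ and normalizing. The chain rule gives $\mathbf E\,\mathrm{KL}(\mu_Y\|\tilde\mu_Y)\le\mathrm{KL}(\mu\|\tilde\mu)$. The potential of $\tilde\mu_y$ has Hessian at least $s$. Talagrand's transport inequality therefore yields
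$$\mathbf E\,\mathcal W_2^2(\mu_Y,\tilde\mu_Y)\le C\epsilon^4d/s=C\epsilon^2d.$$
The same bound holds for $\gamma_{\mu_Y}$ and $\gamma_{\tilde\mu_Y}$, because the map $\nu\mapsto\gamma_\nu$ does not increase the Wasserstein distance $\mathcal W_2$ [17].

Let $A_Y$ be the covariance of $\mu_Y$, and let $\gamma$ be the law of $Z$. Using $\mathbf E|X|^2=d$, the inequality $2-2\sqrt x\le-\log x$, and (F5), we get
$$\mathbf E\,\mathcal W_2^2(\gamma_{\mu_Y},\gamma)=2d-2\,\mathbf E\,\mathrm{Tr}A_Y^{1/2}\le-\mathbf E\log\det A_Y\le5\epsilon^2d.$$

Now compare the integrals of $\Phi$ along the chain $\mu_Y,\ \tilde\mu_Y,\ \gamma_{\tilde\mu_Y},\ \gamma_{\mu_Y},\ \gamma$, and average over $Y$. The second link costs at most $bds^{-2}\|\nabla^3\Phi\|_\infty$ by Lemma 4.1. Each of the other three costs at most $C\epsilon\sqrt d\,\|\nabla\Phi\|_\infty$. This proves Proposition 3.1. ∎

## 5. The Gaussian component: proof of Proposition 3.2

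Let $c_0>0$ be a small absolute constant, fixed in Section 5.3. Set
$$r:=\lceil\delta d\rceil,\qquad k:=\lfloor r/(2L)\rfloor,\qquad\sigma^2:=c_0/(20\log d).$$
Then $c\sqrt d\le k<r\le d$.

### 5.1. Pyramids

Let $F$ be a face of $K$ of dimension $q$, and let $F'$ be a facet of $F$. For $p$ in the affine hull of $F$, define
$$w_{F,F'}(p):=\frac{|F'|\,\mathrm{dist}(p,\mathrm{aff}\,F')}{q\,|F|},$$
where the distance is signed and is positive inside $F$. These functions are affine in $p$, and $\sum_{F'}w_{F,F'}=1$. Writing $Y_F$ for a uniform point of $F$, we have for every such $p$
$$\mathbf Ef(Y_F)=\sum_{F'}w_{F,F'}(p)\int_0^1q\,\xi^{q-1}\,\mathbf Ef\big((1-\xi)p+\xi Y_{F'}\big)\,\mathrm d\xi. \tag{5.1}$$
This is the divergence theorem for the field $(x-p)\int_0^1\xi^{q-1}f(p+\xi(x-p))\mathrm d\xi$. The apex $p$ need not lie in $F$, in which case some weights are negative.

Let $b_F$ and $\Sigma_F$ be the mean and covariance of $Y_F$. Let $\Pi_F$ be the spectral projection of $\Sigma_F$ for $[c_0,\infty)$. By (F1), $b_F+\sqrt{c_0}\,\Pi_Fx\in F$ for all $|x|\le1$. Since $w_{F,F'}\ge0$ on $F$, we can write
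$$w_{F,F'}(b_F+\sigma\Pi_Fx)=w_{F,F'}(b_F)\,(1+\nu_{F,F'}\cdot x),\qquad|\nu_{F,F'}|^2\le\frac1{20\log d}. \tag{5.2}$$

### 5.2. Gaussian apexes

A *flag* is a sequence $K=F_0\supset F_1\supset\dots\supset F_k$ in which each face is a facet of the previous one. Given a flag, define recursively
$$P_j:=\text{the orthogonal projection onto }\{v_0,\dots,v_{j-1}\}^\perp,\qquad v_j:=P_j\nu_{F_j,F_{j+1}}.$$
The vectors $v_j$ are mutually orthogonal. In $F_j$ we choose the apex
$$p_j:=b_{F_j}+\sigma\Pi_{F_j}P_jZ.$$
It depends only on $F_0,\dots,F_j$ and on $Z$.

Consider the following signed measure on pairs consisting of a flag and a vector $Z$:
$$\mathbf Q:=\prod_{j<k}w_{F_j,F_{j+1}}(p_j)\,\gamma(\mathrm dZ)=\prod_{j<k}w_{F_j,F_{j+1}}(b_{F_j})\prod_{j<k}(1+v_j\cdot Z)\,\gamma(\mathrm dZ). \tag{5.3}$$
Summing over $F_k,F_{k-1},\dots$ in turn shows that its $Z$-marginal is $\gamma$.

The first product on the right of (5.3) is a probability distribution on flags. Under $\gamma$, the factors of the second product are independent, and (5.2) gives $\mathbf E|1+v_j\cdot Z|\le1+d^{-10}$. Thus $|\mathbf Q|$ has total mass at most $(1+d^{-10})^k$. Let $\mathbf P$ be the probability measure proportional to $|\mathbf Q|$. Then
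$$\|\mathbf P-\mathbf Q\|_{\rm TV}\le d^{-8}. \tag{5.4}$$

Given the flag and $Z$, take independent uniform points $Y_i\in F_i$ and independent variables $\xi_0,\dots,\xi_{k-1}$, where $\xi_j$ has density $(d-j)\xi^{d-j-1}$ on $[0,1]$. Set
$$\lambda_j:=\xi_0\cdots\xi_{j-1}(1-\xi_j),\qquad X_i:=\sum_{j<i}\lambda_jp_j+\xi_0\cdots\xi_{i-1}Y_i.$$
Iterating (5.1) for fixed $Z$ shows that each $X_i$, $i\le k$, is exactly uniform on $K$ under $\mathbf Q$. Also, $\lambda:=\sum_{j<k}\lambda_j$ has the law $\mathrm{Beta}(k,d-k+1)$. By Chebyshev's inequality,
$$\mathbf P\big(k/(2d)\le\lambda\le2k/d\big)\ge1-C/k. \tag{5.5}$$

The weight in (5.3) depends on $Z$ only through $(1-P_k)Z$. Condition $\mathbf P$ on the flag, on all $\xi_j$, on $Y_k$ and on $(1-P_k)Z$. Then $P_kZ$ is still a standard Gaussian vector in the range of $P_k$. Since $P_jP_k=P_k$, the vector $X_k$ is conditionally Gaussian with covariance
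$$\sigma^2BP_kB,\qquad B:=\sum_{j<k}\lambda_j\Pi_{F_j}. \tag{5.6}$$

### 5.3. Typical faces are not thin

Call $F_i$ *thin* if $\dim\ker\Pi_{F_i}\ge2r$. For every partial flag $(F_0,\dots,F_i)$ with $F_i$ thin, choose an $r$-dimensional subspace of $\ker\Pi_{F_i}$ orthogonal to $b_{F_0},\dots,b_{F_i}$. This is possible since $i+1\le r$. Let $J$ be the orthogonal projection onto this subspace.

Condition on a flag with $F_i$ thin, and on $Z$ with $|Z|\le2\sqrt d$. We have $\mathbf E|JY_i|^2\le c_0r$. So, with conditional probability at least $1/4$, both $|JY_i|^2\le2c_0r$ and $\lambda\le2k/d$ hold. In that case,
$$|JX_i|\le\sqrt{2c_0r}+4\sigma k/\sqrt d\le3\sqrt{c_0r}.$$

On the other hand, for fixed $J$ the vector $JX$ is isotropic and log-concave in dimension $r$. By (F2), the probability that $|JX|\le3\sqrt{c_0r}$ is at most $(C\sqrt{c_0})^r$. We fix $c_0$ so that this is at most $e^{-r}$.

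There are at most $e^{Lk}\le e^{r/2}$ partial flags of a given length. A union bound and (5.4) give
$$\mathbf P(F_i\text{ is thin})\le4(e^{-r/2}+d^{-8})+\mathbf P(|Z|>2\sqrt d)\le Cd^{-8}.$$

Together with (5.5), this shows that with probability at least $1-Cd^{-1/2}$ no face of the flag is thin and $\lambda\ge k/(2d)$. On this event, $0\le B\le\lambda$ and $\mathrm{Tr}(\lambda-B)\le2r\lambda$. Hence $B$ has at most $4r$ eigenvalues below $\lambda/2$.

The matrix $BP_kB$ differs from $B^2$ by rank at most $k$. So the covariance (5.6) has at most $4r+k\le6\delta d$ eigenvalues below $\sigma^2\lambda^2/4$. Finally, $\sigma^2\lambda^2/4\ge c\,\delta^2L^{-3}$. Discarding the complementary event proves Proposition 3.2. ∎

## 6. Dynamic step: proof of Proposition 3.3

### 6.1. Rescaling

The covariance of $H$ may vanish on entire rows. The next lemma discounts such rows.

**Lemma 6.1.** *Let $A>0$ be an operator on $\mathcal H$, and let $t>0$. Write $\mathcal C_S[B]:=SBS$. There are a matrix $S\in\mathcal H$ with $0<S\le1$ and an operator $0\le D\le1$ on $\mathcal H$ such that*
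$$A\ge t\,\mathcal C_S(1-D)\mathcal C_S,\qquad\mathcal S_D[1]\le\frac1{10},\qquad\mathrm{rank}(1-S)\le\frac{20}N\,\mathrm{tr}\frac t{A+t}.$$

*Proof.* On $\{R\in\mathcal H:0<R\le1\}$, consider the function
$$\log\det(1+tA^{-1}\mathcal C_R)-\frac{\beta N}{10}\log\det R.$$
The first term is nonnegative, and the second tends to infinity as $R$ becomes singular. Thus there is a minimizer $R$. Set
$$S:=R^{1/2},\qquad T:=t\,\mathcal C_SA^{-1}\mathcal C_S,\qquad D:=T(1+T)^{-1}.$$
Then $t\,\mathcal C_S(1-D)\mathcal C_S=(t^{-1}\mathcal C_R^{-1}+A^{-1})^{-1}\le A$.

Perturb $R$ in the direction $SJS$, where $J\in\mathcal H$. The derivative of $\mathcal C_R$ is $\mathcal C_S\mathcal M_J\mathcal C_S$, with $\mathcal M_J[B]:=JB+BJ$. The derivative of our function is therefore
$$\mathrm{tr}(D\mathcal M_J)-\frac{\beta N}{10}\mathrm{Tr}J=\beta N\,\mathrm{Tr}\Big[J\Big(\mathcal S_D[1]-\frac1{10}\Big)\Big].$$
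Every $J\le0$ is admissible, so $\mathcal S_D[1]\le1/10$. The projection onto the range of $1-R$ is also admissible. Hence
$$\mathrm{rank}(1-R)\le10\,\mathrm{Tr}\,\mathcal S_D[1]=\frac{20}{\beta N}\,\mathrm{tr}D.$$
Since $\|\mathcal C_S\|\le1$, the ordered eigenvalues of $T$ are at most those of $tA^{-1}$. Thus $\mathrm{tr}D\le\mathrm{tr}\,t(A+t)^{-1}$. ∎

By continuity, we may assume that the covariance of $H$ is invertible. Apply Lemma 6.1 with $t:=\delta^7$, and keep the notation $R=S^2$. We obtain, in law,
$$H=H_0+S\,\Xi\,S,\qquad\mathrm{rank}(1-S)\lesssim\delta N, \tag{6.1}$$
where $\Xi$ is a centered Gaussian with covariance $t(1-D)$, independent of $H_0$. From now on we condition on $H_0$. At the cost of probability $\delta$, we assume $\langle H_0^2\rangle\le\delta^{-2}$.

Write $\mathcal S:=\mathcal S_{t(1-D)}$. By (1.2), $\|\mathcal S[B]\|\le8\|B\|_1$ for all $B$. A matching lower bound holds only after two applications of $\mathcal S$.

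**Lemma 6.2.** *Suppose that at least $4N/5$ singular values of a matrix $P$ are at least $\alpha$. Then*
$$\mathcal S\big[P\,\mathcal S[B]\,P^*\big]\ge\tfrac14t^2\alpha^2\langle B\rangle\qquad\text{for all }B\ge0.$$

*Proof.* We have $\mathcal S[B]\ge t(\langle B\rangle-\mathcal S_D[B])$ and $\langle\mathcal S_D[B]\rangle=\langle B\,\mathcal S_D[1]\rangle\le\langle B\rangle/10$. So at least $4N/5$ eigenvalues of $\mathcal S[B]\ge0$ are at least $t\langle B\rangle/2$. It follows that $P\mathcal S[B]P^*\ge\frac12t\alpha^2\langle B\rangle\Pi$ for a projection $\Pi$ with $\langle\Pi\rangle\ge3/5$. Finally, $\mathcal S[\Pi]\ge t(\langle\Pi\rangle-\mathcal S_D[1])\ge t/2$. ∎

### 6.2. The Dyson equation

By (6.1),
$$S(H-z)^{-1}S=(\Xi-\zeta)^{-1},\qquad\zeta:=S^{-1}(z-H_0)S^{-1},\qquad\Im\zeta=(\Im z)R^{-1}\ge\Im z.$$
The equation $-\widehat M^{-1}=z-H_0+S\mathcal S[S\widehat MS]S$ has a unique solution with $\Im\widehat M>0$. This solution is the Stieltjes transform of a positive semidefinite matrix-valued measure whose total mass is the identity [3, 18]. Let $\varrho$ be the normalized trace of that measure. The matrix $M:=S\widehat MS$ solves
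$$-M^{-1}=\zeta+\mathcal S[M]. \tag{6.2}$$

Call an energy $E\in[-1/\delta,1/\delta]$ *good* if
$$\int\frac{\varrho(\mathrm dx)}{|x-E-\mathrm i\eta|}\le\delta^{-2}.$$
The integral of the left side over $|E|\le1/\delta$ is $O(\log N)$. Hence the energies that are not good have measure $O(\delta)$. For good $E$ and $z=E+\mathrm i\eta'$ with $\eta'\ge\eta$,
$$\|M(z)\|_1\le\|\widehat M(z)\|_1\le\delta^{-2}. \tag{6.3}$$

**Lemma 6.3.** *There is an absolute constant $p$ with the following property. Let $E$ be good and $z=E+\mathrm i\eta'$ with $\eta\le\eta'\le1$. If $\langle\Im M(z)\rangle\ge\delta^2$, then*
$$\mathcal S[\Im M]\ge\delta^p,\qquad|\partial_z\langle M\rangle|\le\delta^{-p}.$$

*Proof.* We write $\preceq$ for an inequality up to a factor $\delta^{-C}$, with $C$ absolute. Set
$$V:=\Im M,\qquad Y:=\mathcal S[V],\qquad Y':=Y+\Im\zeta.$$
By (6.2), $V=MY'M^*=M^*Y'M$.

*Step 1: bounds on $M$.* By (6.1), $-M^{-1}$ differs from $z-H_0+\mathcal S[M]$ by rank at most $N/10$. By (6.3), the latter matrix has $\|\cdot\|_2$-norm at most $\delta^{-3}$. Hence at least $4N/5$ singular values of $M$ are at least $\delta^4$. Lemma 6.2 gives
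$$Y\ge\mathcal S\big[M\mathcal S[V]M^*\big]\succeq\langle V\rangle\succeq1.$$
This is the first claim. We also have $\|Y\|\preceq1$ by (6.3). Since $V\succeq MM^*$, at least $4N/5$ eigenvalues of $V$ are $\succeq1$.

*Step 2: a spectral gap.* We use the balanced polar decomposition of [3]. Write $M=V^{1/2}(T+\mathrm i)V^{1/2}$ with $T=T^*$, and set
$$f:=(1+T^2)^{-1/2},\qquad U:=(T+\mathrm i)f,\qquad Q:=f^{-1/2}V^{1/2}.$$
Then $U$ is unitary, and
$$M=Q^*UQ,\qquad\Im U=f,\qquad Q^*fQ=V,\qquad QY'Q^*=f.$$
In particular, $Q^*Q\ge V$ and $\|Q\|\preceq1$.

The map $\mathcal F[B]:=Q\mathcal S[Q^*BQ]Q^*$ is self-adjoint and positivity preserving. Let $g:=\mathcal F[f]=QYQ^*$ and $\hat g:=g/\|g\|_2$. Then
$$0<g\le f,\qquad\mathcal F[g]\le g,\qquad g\preceq QQ^*,\qquad\|g\|_2\ge\langle g\rangle\succeq\langle V\rangle\succeq1.$$
Lemma 6.2 with $P=Q^*Q$ gives $\mathcal F^2[B]\succeq QQ^*\langle QQ^*B\rangle$ for $B\ge0$. So there is $\theta\succeq1$ such that
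$$\mathcal F'[B]:=\mathcal F^2[B]-\theta\langle\hat gB\rangle\hat g$$
is still positivity preserving.

We have $\mathcal F'[g]\le(1-\theta)g$ with $g>0$. Hence the spectral radius of $\mathcal F'$, which equals its norm, is at most $1-\theta$. Writing $B^\perp$ for the component of $B$ orthogonal to $g$, we obtain
$$\|\mathcal F[B]\|_2^2\le\|B\|_2^2-\theta\|B^\perp\|_2^2. \tag{6.4}$$

*Step 3: stability.* We claim that
$$\|B-U\mathcal F[B]U\|_2\succeq\|B\|_2\qquad\text{for all }B. \tag{6.5}$$
Let $\|B\|_2=1$, and call the left side $\varepsilon$. We may assume $\varepsilon\le\theta/4$. By (6.4), $\|B^\perp\|_2^2\le2\varepsilon/\theta$. Therefore
$$\varepsilon_1:=\|\hat g-U\mathcal F[\hat g]U\|_2\preceq\sqrt\varepsilon.$$
Since $0\le\mathcal F[\hat g]\le\hat g$,
$$\|\hat g-\mathcal F[\hat g]\|_2^2\le1-\|\mathcal F[\hat g]\|_2^2\le2\varepsilon_1.$$
Thus $\|\hat g-U\hat gU\|_2\preceq\varepsilon^{1/4}$. On the other hand,
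$$\|\hat g-U\hat gU\|_2\ge|\langle(U^*-U)\hat g\rangle|=2\langle f\hat g\rangle\ge2\|g\|_2\succeq1.$$
This proves (6.5).

*Step 4: the derivative.* Differentiating (6.2) gives $M'=J+M\mathcal S[M']M$, where $J:=MR^{-1}M$. Since $V\succeq MM^*$ and $V\succeq M^*M$, (6.3) yields
$$\|J\|_1\le\|MS^{-1}\|_2\|S^{-1}M\|_2\preceq\langle R^{-1}V\rangle=\langle\Im\widehat M\rangle\preceq1.$$
Write $M'=J+Q^*BQ$. Then $B-U\mathcal F[B]U=UQ\mathcal S[J]Q^*U$. By (6.5), $\|B\|_2\preceq1$, and so $|\langle M'\rangle|\preceq1$. ∎

### 6.3. The characteristic flow

The next lemma uses only that the covariance of $\Xi$ is at most $1$. No decay of correlations is needed.

**Lemma 6.4.** *Let $\Im\zeta\ge\eta$, and let $M$ solve (6.2) with $\Im M>0$. Suppose that $\Omega:=\mathcal S[\Im M]+\eta\ge y$, where $\eta\le y\le1$, and that $N\eta\ge y^{-5}\log^3N$. Then, with probability at least $1-1/N$,*
$$\big|\langle(\Xi-\zeta)^{-1}-M\rangle\big|\le\frac{\log^2N}{y^5N\eta}.$$

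*Proof.* Write $\Xi=\Xi_1$, where $\Xi_u=\sum_iA_ib_i(u)$ with $A_i\in\mathcal H$ and independent real Brownian motions $b_i$. Then $\mathcal S[B]=\sum_iA_iBA_i$. The covariance bound and its dual form read
$$\Big\|\sum_i\alpha_iA_i\Big\|^2_{\rm HS}\le\frac2N\sum_i|\alpha_i|^2,\qquad\sum_i|\mathrm{Tr}A_iB|^2\le\frac2N\|B\|_{\rm HS}^2. \tag{6.6}$$

For $u\in[0,1]$, set
$$\zeta_u:=\zeta+(1-u)\mathcal S[M],\qquad G=G_u:=(\Xi_u-\zeta_u)^{-1},\qquad\Theta_u:=\mathcal S[G_u-M].$$
Then $G_0=M$, and Itô's formula gives
$$\mathrm dG=-G\,\mathrm d\Xi\,G+G\,\Theta\,G\,\mathrm du. \tag{6.7}$$

We have $\|M\|\le1/y$ and $\|\Omega\|\le3/y$. Let $\kappa:=\eta y/3$ and $\omega_u:=1-u+\kappa$. Then
$$\Im\zeta_u\ge u\eta+(1-u)\Omega\ge\frac{\omega_u}{1+\kappa}\,\Omega.$$
The Ward identities $\Im G=G(\Im\zeta_u)G^*=G^*(\Im\zeta_u)G$ imply
$$G\Omega G^*\le\frac{1+\kappa}{\omega_u}\Im G,\qquad G^*\Omega G\le\frac{1+\kappa}{\omega_u}\Im G. \tag{6.8}$$

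Let $\Lambda_u:=\|\Omega^{-1/2}\Theta_u\Omega^{-1/2}\|$. We stop all processes when $\Lambda_u$ reaches $1/\log N$ or $|\langle G_u-M\rangle|$ reaches $1$. Until then,
$$\mathcal S[\Im G]\le(1+\Lambda_u)\Omega,\qquad\langle\Im G\rangle\le\frac2y,\qquad\|G\|^2\langle GG^*\rangle\le\frac C{y^4\omega_u^3}. \tag{6.9}$$

*The drift.* By the Cauchy–Schwarz inequality, for all vectors $x,x'$,
$$|x^*\mathcal S[G\Theta G]x'|\le\Lambda_u\,\big(x^*\mathcal S[G\Omega G^*]x\big)^{1/2}\big(x'^*\mathcal S[G^*\Omega G]x'\big)^{1/2}.$$
We argue in the same way for the trace. Using (6.8) and (6.9), we obtain
$$\big\|\Omega^{-1/2}\mathcal S[G\Theta G]\Omega^{-1/2}\big\|\le\frac{(1+\kappa)(1+\Lambda_u)}{\omega_u}\Lambda_u,\qquad|\langle G\Theta G\rangle|\le\frac{C\Lambda_u}{y\,\omega_u}. \tag{6.10}$$

*The martingale.* Fix a unit vector $x$, and set $J_j:=\sum_iA_ie_jx^*A_i$. Then $x^*\mathcal S[B]e_j=\mathrm{Tr}BJ_j$. By (6.6),
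$$\sum_j\|J_jG\|_{\rm HS}^2=\sum_l\Big\|\sum_i(x^*A_iGe_l)A_i\Big\|^2_{\rm HS}\le\frac4{N^2}\|G\|^2_{\rm HS}.$$
Let $\Gamma_i:=\mathcal S[GA_iG]$. A further use of (6.6) gives
$$\sum_i|\Gamma_i^*x|^2=\sum_{i,j}|\mathrm{Tr}A_iGJ_jG|^2\le\frac8{N^2}\|G\|^2\langle GG^*\rangle\le\frac C{N^2y^4\omega_u^3}=:v_u.$$
The same bound holds for $\sum_i|\Gamma_ix|^2$ and for $\sum_i|\langle GA_iG\rangle|^2$.

The martingale part $\mathcal N$ of $\Theta$ therefore satisfies
$$\mathbf P\Big(\sup_{w\le u}\|\mathcal N_w\|\ge\lambda\Big)\le2N\exp\Big(-\frac{\lambda^2}{2\int_0^uv_w\,\mathrm dw}\Big).$$
This is the matrix Freedman inequality [28]. In continuous time it holds because $\mathrm{Tr}\exp(\theta\mathcal N_u-\frac{\theta^2}2\int_0^uv)$ is a supermartingale once $\mathcal N$ is replaced by its Hermitian dilation.

Apply this inequality, and its scalar version, at dyadic values of $\omega_u$. With probability at least $1-1/N$, the martingale parts of $\Theta_u$ and $\langle G_u\rangle$ are bounded by $C\sqrt{\log N}/(y^2N\omega_u)$ for all $u$.

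*Conclusion.* On this event, up to the stopping time,
$$\Lambda_u\le\frac{C\sqrt{\log N}}{y^3N\omega_u}+q\int_0^u\frac{\Lambda_w}{\omega_w}\,\mathrm dw,\qquad q:=(1+\kappa)\Big(1+\frac1{\log N}\Big).$$
For $w\le u$ we have $\omega_w/\omega_u\le2/\kappa\le6N^2$. Hence $(\omega_w/\omega_u)^q\le C\omega_w/\omega_u$. Gronwall's inequality, followed by (6.7) and (6.10), gives
$$\Lambda_u\le\frac{C\log^{3/2}N}{y^3N\omega_u},\qquad|\langle G_u-M\rangle|\le\frac{C\log^{3/2}N}{y^4N\omega_u}.$$
Since $\omega_u\ge\eta y/3$, both quantities are at most $C\log^{-3/2}N$. So the processes are never stopped, and the claim follows at $u=1$. ∎

### 6.4. Proof of Proposition 3.3

Set $p_1:=p+2$ and $p_2:=5p_1+5$. Define
$$\tilde\rho_{\eta'}(E):=\frac1\pi\Im\big\langle S(H-E-\mathrm i\eta')^{-1}S\big\rangle.$$
For every $\eta'>0$, the difference $\rho^H_{\eta'}-\tilde\rho_{\eta'}$ is nonnegative and has integral $\langle1-R\rangle\lesssim\delta$. It therefore suffices to prove (3.1) for $\tilde\rho$. We may also restrict the integral to good energies.

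Fix a good $E$, and let $h(\eta'):=\Im\langle M(E+\mathrm i\eta')\rangle$. By Lemma 6.3, the function $\max\{h,\delta^2\}$ is $\delta^{-p}$-Lipschitz on $[\eta,1]$. So it varies by at most $\delta^2$ on $[\eta,\eta_0]$.

Apply Lemma 6.4 at height $\eta_0$ with $y=\eta_0$. With probability at least $1-1/N$,
$$|\pi\tilde\rho_{\eta_0}(E)-h(\eta_0)|\le\delta^2.$$
If $h(\eta_0)\le3\delta^2$, this already bounds $\tilde\rho_{\eta_0}(E)$ by $C\delta^2$.

Otherwise, $h(\eta)\ge h(\eta_0)-\delta^2\ge\delta^2$. Lemma 6.3 then allows us to apply Lemma 6.4 at height $\eta$ with $y=\delta^p$. With probability at least $1-1/N$, we get $\pi\tilde\rho_\eta(E)\ge h(\eta_0)-2\delta^2$.

In both cases,
$$\mathbf E\min\big\{1,(\tilde\rho_{\eta_0}(E)-\tilde\rho_\eta(E))_+\big\}\le C\delta^2+2/N\le C\delta^2.$$
Integrating over $|E|\le1/\delta$ completes the proof. ∎

## Appendix A. Proof of Theorem 2.4(ii)

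Let $\epsilon:=1/100$. Let $\mathcal V$ be the set of points of $\epsilon N^{-1/2}\mathbb Z^N$ in the unit ball, with $\mathbb Z$ replaced by $\mathbb Z[\mathrm i]$ if $\beta=2$. It has at most $e^{CN}$ elements, and every unit vector is within $2\epsilon$ of it. Define the polytope
$$P:=\{B\in\mathcal H:\ |v^*Bv|\le2\ \ \forall v\in\mathcal V,\quad|B_{jj}|\le\epsilon\ \ \forall j\}.$$
Every $B\in P$ satisfies $\|B\|\le2/(1-4\epsilon)$.

The polytope $P$ is centrally symmetric. It is also invariant under conjugation by permutation matrices, and by diagonal matrices with entries $\pm1$ (and $\pm\mathrm i$ if $\beta=2$). Hence, for a uniform point $B\in P$, the off-diagonal coordinates in $\mathcal H$ are uncorrelated with each other and with the diagonal. They have a common variance $\varsigma$, which we now bound from below.

Let $\mathcal B:=\{B\in\mathcal H:\|B\|\le2\}$. By Weyl's integration formula,
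$$\frac{|\mathcal B|}{(2\pi)^{n/2}}=\frac{\int_{[-2,2]^N}\prod_{i<j}|x_i-x_j|^\beta\,\mathrm dx}{\int_{\mathbb R^N}\prod_{i<j}|x_i-x_j|^\beta e^{-\beta N|x|^2/4}\,\mathrm dx}=e^{3n/4+o(n)}.$$
The last step follows from the Selberg and Mehta integrals: the numerator is $e^{o(n)}$ and the denominator is $e^{-3n/4+o(n)}$.

The ball $\mathcal B$ is covered by $e^{CN}$ translates of the set $\{|B_{jj}|\le\epsilon\ \forall j\}$. By the Brunn–Minkowski inequality, the central translate has the largest intersection with $\mathcal B$. This intersection lies in $P$, so $|P|\ge e^{-CN}|\mathcal B|$.

Gaussian variables maximize entropy at given variance. Thus
$$\log|P|\le\frac{n-N}2\log(2\pi e\varsigma)+CN\log N.$$
Combining these estimates gives $\varsigma\ge e^{1/2}-o(1)$.

We make $P$ isotropic by dividing the off-diagonal part by $\sqrt\varsigma$ and applying a linear map to the diagonal. The off-diagonal part of the resulting matrix has norm at most
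$$\big(e^{-1/4}+o(1)\big)\Big(\frac2{1-4\epsilon}+\epsilon\Big)<1.7.$$
Its diagonal part has expected squared Hilbert–Schmidt norm $2/\beta$. The claim follows from the Hoffman–Wielandt inequality. ∎
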